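\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\bC}{\mathbb{C}}
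\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\scX}{\mathcal{X}}

\title[Tilting bundles on orbifold surfaces]{Tilting bundles on orbifold surfaces and helices of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which projective orbifold surfaces with non-pseudo-effective canonical class admit a tilting bundle: the coarse moduli space and all the branch curves must be rational, and this is enough. In particular, the canonical stack of every log del Pezzo surface has a tilting bundle. The main step is to show that a smooth rational surface has a helix of $H$-stable bundles with nondecreasing slopes for every polarization $H$ with $K\cdot H<0$.
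\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A vector bundle $T$ on a smooth proper Deligne--Mumford stack is a \emph{tilting bundle} if it generates the derived category and $\Ext^k(T,T)=0$ for $k>0$. It gives a derived equivalence with the finite-dimensional algebra $\End(T)$. Because $T$ is locally free, skyscraper sheaves become modules under this equivalence, so the points of the stack can be studied as representations of a quiver.

An orbifold curve has a tilting bundle exactly when its coarse moduli space is rational \cite{GL}. Hille and Perling constructed a tilting bundle on every smooth projective rational surface \cite{HP}. The common generalization is the following problem.

\begin{problem}\label{pb:main}
Which projective orbifold surfaces have a tilting bundle? In particular, does the canonical stack of every log del Pezzo surface have one?
\end{problem}

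Here a log del Pezzo surface is a projective surface with quotient singularities and ample anticanonical class. Its canonical stack has a full exceptional collection by Ishii and Ueda \cite{IU}. That collection contains objects supported at the stacky points. Its other members come from the minimal resolution through the McKay functor, which need not take bundles to bundles. This paper solves Problem~\ref{pb:main} whenever the canonical class is not pseudo-effective.

\subsection{Helices and slope stability}
Let $Y$ be a smooth projective rational surface and put $n:=\rho(Y)+2$. A \emph{helix} on $Y$ is a sequence $(E_i)_{i\in\bZ}$ such that $(E_1,\dots,E_n)$ is a full exceptional collection and $E_{i-n}=E_i\otimes\omega_Y$ for all $i$.

On a del Pezzo surface, exceptional bundles are stable for the anticanonical polarization \cite{KO}, and there are helices of bundles whose anticanonical slopes are nondecreasing \cite{VdB,BS}. The classical theory relies on restriction to an anticanonical curve. The minimal resolution of a log del Pezzo surface need not contain such a curve, and the polarizations relevant to Problem~\ref{pb:main} are those close to the pullback of an ample class. We therefore need a theory for arbitrary rational surfaces and other polarizations.

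\subsection{Main results}
By an \emph{orbifold surface} we mean a smooth, proper, connected Deligne--Mumford stack $\scX$ of dimension two, with trivial generic stabilizer, whose coarse moduli space $S$ is projective. A \emph{branch curve} is an irreducible curve in $S$ over which the stabilizers are nontrivial. The stabilizers may be arbitrary finite subgroups of $GL_2(\bC)$, and the branch curves may be singular. We call a curve rational if its normalization is $\bP^1$.

\begin{maintheorem}\label{mthm:A}
Let $\scX$ be an orbifold surface with coarse moduli space $S$, and assume that $K_S$ is not pseudo-effective. The following are equivalent.
\begin{enumerate}
\item $\scX$ has a tilting bundle.
\item The Grothendieck group $K_0(\scX)$ is finitely generated.
\item The surface $S$ and all the branch curves are rational.
\end{enumerate}
\end{maintheorem}

The class $K_\scX$ is the pullback of $K_S$ plus an effective divisor. Hence the assumption holds whenever $K_\scX$ is not pseudo-effective, for instance for all Fano orbifold surfaces. It also holds whenever $S$ is smooth and rational, whatever the Kodaira dimension of $\scX$. Log del Pezzo surfaces and finite quotients of rational surfaces are rational, so we obtain the following.

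\begin{corollary}
\begin{enumerate}
\item The canonical stack of every log del Pezzo surface has a tilting bundle.
\item Let a finite group $G$ act faithfully on a smooth projective rational surface $X$. Then $[X/G]$ has a tilting bundle if and only if every branch curve of $X\to X/G$ is rational.
\end{enumerate}
\end{corollary}

The main ingredient is a statement about smooth surfaces.

\begin{maintheorem}\label{mthm:B}
Let $Y$ be a smooth projective rational surface and $H$ an ample real divisor class. There is a helix $(E_i)$ of $\mu_H$-stable vector bundles with
\[\mu_H(E_i)\le\mu_H(E_{i+1})\qquad\text{for all } i\in\bZ\]
if and only if $K_Y\cdot H<0$.
\end{maintheorem}

We prove Theorem~\ref{mthm:B} by running the minimal model program with scaling of $H$ backwards. The polarization then moves in the direction of $-K_Y$. In this direction an exceptional bundle never loses semistability, and two neighbors in a helix whose slopes cross can be put back in order by a universal extension.

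Rational surfaces with quotient singularities can have pseudo-effective canonical class. Our method does not apply to them, and we leave Problem~\ref{pb:main} open when $K_S$ is pseudo-effective.

\subsection{Relations with existing works}
Tilting bundles were known on toric del Pezzo stacks \cite{BH}, on projective spaces weighted along hyperplanes \cite{IL,HIMO}, and on further weighted surfaces \cite{LO,Chan}. Quotient stacks are studied in \cite{Nov}. Gugiatti and Rota describe exceptional collections, and discuss tilting complexes, for a series of log del Pezzo surfaces \cite{GR}. Chan \cite{Chan} considers the stronger requirement that $\End(T)$ have global dimension two, which Tomonaga \cite{Tom} achieved on all weak del Pezzo surfaces. We make no claim about the global dimension. To our knowledge, the existence of tilting bundles was not known for general log del Pezzo surfaces.

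Ordering a collection by anticanonical slope through mutations of extension type goes back to \cite{KO} and is also used in \cite{Tom}. Lemma~\ref{lem:Mukai} is a variant of Mukai's lemma on rigid sheaves, as used in \cite{KO}. The stability of exceptional bundles for other polarizations is studied in \cite{CH,Zhao}, on Hirzebruch surfaces and on certain blowups of $\bP^2$. Our wall-crossing can be pictured as a sequence of Symington's nodal slides \cite{Sym}, although no symplectic geometry is used.

To pass from Theorem~\ref{mthm:B} to Theorem~\ref{mthm:A} we use two known devices, and we include their short proofs. One is the universal extension of \cite{HP}. The other is the gluing of silting objects \cite{LVY}, together with Bakhtary's criterion for the glued object to be a bundle \cite[Theorem 3.1]{Bak}. The sheaves attached to branch curves in \S\ref{sc:curves} are modeled on the description of the discriminant of a reflection group in \cite{BFI} and on the Auslander orders of \cite{BD}.

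\subsection{Plan of the paper}
Section~2 collects the background and the completion lemma for partial tilting bundles. Section~3 proves Theorem~\ref{mthm:B}. Section~4 proves Theorem~\ref{mthm:A}, treating in turn the minimal resolution, the stacky points and the branch curves.

\subsection{Notation}
We work over $\bC$, and all sheaves are coherent. We write $D(\scX)$ for the bounded derived category and $D^{\le m}$ for the objects with cohomology sheaves in degrees $\le m$. For an object $Q$, we write $\add Q$ for the summands of finite sums of copies of $Q$, and $\thick Q$ for the thick subcategory generated by $Q$. We put $Q^\perp:=\{F\mid \Hom(Q,F[k])=0\text{ for all }k\}$. Divisor classes have real coefficients.

\section{Preliminaries}

\subsection{Orbifold surfaces}\label{sc:orbifold}
Let $q:\scX\to S$ be the coarse moduli map of an orbifold surface. The functor $q_*$ is exact, and $S$ has quotient singularities, which are rational and $\bQ$-factorial. We fix an ample line bundle $\scO_S(1)$, and we write $F(m)$ for the twist of $F$ by the pullback of $\scO_S(m)$.

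The \emph{canonical stack} $\scS$ is the orbifold surface with coarse moduli space $S$ and no branch curves. It is isomorphic to $S$ over the smooth locus. The map $q$ factors through a morphism $p:\scX\to\scS$ (see \cite{GS}). \'Etale locally, $p$ is the map
\[[\bC^2/G]\to[(\bC^2/N)/(G/N)],\]
where $N$ is generated by the reflections in $G$. Since $\bC^2/N$ is smooth, $p$ is flat. Moreover $p_*$ is exact and $p_*\scO_\scX=\scO_\scS$.

The simple sheaves on $\scX$ are the irreducible representations of the stabilizers of closed points. Stabilizers act faithfully on cotangent spaces and have bounded order. So for large $d$, every simple sheaf is a quotient of the bundle
\begin{equation}\label{eq:V}
V:=\bigoplus_{k=0}^d\Omega_\scX^{\otimes k}.
\end{equation}
The functor $\Hom(V,-)$ is exact on sheaves of finite length, so each of them is a quotient of a sum of copies of $V$.

\subsection{Slope stability for nef classes}
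Let $Y$ be a smooth projective surface with canonical class $K$, and let $H$ be nef. For a sheaf $F$ of positive rank, set
\[\mu_H(F):=\frac{H\cdot c_1(F)}{\rk F},\qquad \kappa(F):=\frac{-K\cdot c_1(F)}{\rk F}.\]
A torsion-free sheaf $E$ is \emph{$H$-semistable} if $\mu_H(F)\le\mu_H(E)$ for all $0\ne F\subset E$. It is \emph{$H$-stable} if the inequality is strict whenever $\rk F<\rk E$. Line bundles are stable, and an extension of semistable sheaves of equal slope is semistable.

If $E,F$ are semistable and $\mu_H(E)>\mu_H(F)$, then $\Hom(E,F)=0$. Serre duality therefore gives
\begin{equation}\label{eq:ext2}
\Ext^2(E,F)=0\quad\text{if $K\cdot H<0$ and $E,F$ are $H$-semistable of equal slope.}
\end{equation}
By Riemann--Roch,
\begin{equation}\label{eq:RR}
\chi(E,F)-\chi(F,E)=\rk E\cdot\rk F\cdot(\kappa(F)-\kappa(E)).
\end{equation}

If $H$ is ample, the subsheaves $F$ of a fixed bundle $E$ with $\mu_H(F)\ge\mu_H(E)$ have only finitely many values of $(\rk F,c_1(F))$ up to numerical equivalence. Indeed, write $H$ as a positive combination of a basis of ample classes $A_1,\dots,A_\rho$. Each $A_k\cdot c_1(F)$ is bounded above, so the lower bound on $H\cdot c_1(F)$ bounds all of them below.

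\subsection{Ordered helices}
Let $Y$ be rational. By Serre duality, any $n$ consecutive members of a helix form a full exceptional collection. Suppose that $(E,F)$ is an exceptional pair of sheaves with $\Hom(E,F)=\Ext^2(E,F)=0$. Its right mutation is the exceptional pair $(F,R)$, where $R$ is the universal extension
\begin{equation}\label{eq:mutation}
0\to F\otimes\Ext^1(E,F)^*\to R\to E\to0.
\end{equation}
Mutating an adjacent pair preserves full exceptional collections \cite{Bondal}.

\begin{definition}
Let $H$ be nef. A helix $(E_i)$ is \emph{$H$-ordered} if every $E_i$ is an $H$-semistable vector bundle and $\mu_H(E_i)\le\mu_H(E_{i+1})$ for all $i$.
\end{definition}

\subsection{Partial tilting bundles}
We call a vector bundle $Q$ on an orbifold surface $\scX$ \emph{partial tilting} if $\Ext^k(Q,Q)=0$ for $k>0$ and $\thick Q$ is admissible in $D(\scX)$. The first condition identifies $\thick Q$ with the homotopy category $K^b(\add Q)$. It implies the second if $\End(Q)$ has finite global dimension. We write $\lambda:D(\scX)\to Q^\perp$ for the left adjoint of the inclusion.

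The next lemma adapts \cite[Theorem 3.1]{LVY} and \cite[Theorem 3.1]{Bak} to our setting.

\begin{lemma}\label{lem:completion}
Let $Q$ be a partial tilting bundle and let $G\in Q^\perp\cap D^{\le0}$. Assume that
\[\Hom(G,G[k])=0\quad\text{and}\quad\Hom(G,\lambda(F)[k])=0\]
for all $k>0$ and all simple sheaves $F$. Then there is a vector bundle $W$ such that $Q\oplus W$ has no higher self-extensions and $\thick(Q\oplus W)=\thick(Q\oplus G)$.
\end{lemma}
\begin{proof}
By admissibility there is a triangle $G'\to G\to P$, where $P$ is a bounded complex in $\add Q$ and $G'$ has no nonzero maps to $\thick Q$. Let $P^{\ge0}\to P\to P^{<0}$ be the brutal truncation, and let $W$ be the cocone of $G\to P^{<0}$. The octahedral axiom gives triangles
\[P^{<0}[-1]\to W\to G,\qquad G'\to W\to P^{\ge0}.\]
The terms of $P^{<0}[-1]$ lie in degrees $\le0$. So the first triangle shows that $W\in D^{\le0}$, that $\Hom(Q,W[k])=0$ for $k>0$, and that the two thick subcategories agree.

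Let $k>0$ and let $F$ be simple. Then $\Hom(P^{\ge0},F[k])=0$, and
\[\Hom(G',F[k])=\Hom(G',\lambda(F)[k])=\Hom(G,\lambda(F)[k])=0.\]
By the second triangle, $\Hom(W,F[k])=0$. Hence all derived fibers of $W$ are concentrated in degree zero, and $W$ is a vector bundle.

The second triangle also gives $\Hom(W,Q[k])=0$ for all $k>0$, and so $\Hom(W,P^{<0}[k-1])=0$ for $k>0$. Since $G\in Q^\perp$, we have $\Hom(W,G[k])=\Hom(G,G[k])=0$. The first triangle now gives $\Hom(W,W[k])=0$.
\end{proof}

\section{Construction of ordered helices}
Throughout this section, $Y$ is a smooth projective rational surface and $K=K_Y$.

\subsection{Minimal surfaces and blowups}

\begin{lemma}\label{lem:base}
If $\rho(Y)\le2$, there is a helix of line bundles which is $H$-ordered for every nef class $H$.
\end{lemma}
\begin{proof}
On $\bP^2$, take $(\scO(i))_{i\in\bZ}$. On the Hirzebruch surface $\bF_e$, let $f$ be a fiber and $s$ a section with $s^2=-e$. Take the helix generated by the full exceptional collection $(\scO,\scO(f),\scO(s+f),\scO(s+2f))$. The successive differences of first Chern classes are $f,s,f,s+ef$, and all of them are effective.
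\end{proof}

\begin{lemma}\label{lem:blowup}
Let $g:Y\to Y'$ be the blowup of a point and let $H'$ be nef on $Y'$. If $Y'$ has an $H'$-ordered helix, then $Y$ has a $g^*H'$-ordered helix.
\end{lemma}
\begin{proof}
Let $e$ be the exceptional curve and let $(E_1,\dots,E_{n-1})$ generate the helix on $Y'$. By Orlov's blowup formula \cite{Orlov}, the collection $(\scO_e(-1),g^*E_1,\dots,g^*E_{n-1})$ is full and exceptional. Put $r:=\rk E_1$. The space $\Ext^k(\scO_e(-1),g^*E_1)$ has dimension $r$ for $k=1$ and vanishes otherwise. Mutating the first pair gives $(g^*E_1,R,g^*E_2,\dots,g^*E_{n-1})$, with
\[0\to g^*E_1^{\oplus r}\to R\to\scO_e(-1)\to0.\]
Near $e$ the bundle $g^*E_1$ is trivial and the extension class is nonzero, so $R\cong\scO(e)\oplus\scO^{\oplus(r^2-1)}$ there. Thus $R$ is a vector bundle.

The $g^*H'$-slope of a sheaf depends only on its restriction to $Y\setminus e$. It follows that $g^*E_i$ and $R$ are semistable, of slopes $\mu_{H'}(E_i)$ and $\mu_{H'}(E_1)$. Since $K_Y\cdot g^*H'=K_{Y'}\cdot H'$, the helix generated by the new collection is ordered.
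\end{proof}

\subsection{Exceptional bundles and the anticanonical direction}

\begin{lemma}\label{lem:Mukai}
Let $H$ be nef with $K\cdot H<0$, and let $E$ be an $H$-semistable exceptional bundle. Let $0\ne F\subsetneq E$ be a saturated subsheaf with $\mu_H(F)=\mu_H(E)$. Then $\kappa(F)<\kappa(E)$.
\end{lemma}
\begin{proof}
Put $G:=E/F$. The sheaves $E,F,G$ are semistable of equal slope, so all the $\Ext^2$ groups between them vanish by \eqref{eq:ext2}. Hence both maps
\[\Ext^1(E,E)\to\Ext^1(E,G)\to\Ext^1(F,G)\]
are surjective, and $\chi(F,G)\ge0$. Since $\End(E)=\bC$, we have $\Hom(G,F)=0$ and $\Ext^1(G,F)\ne0$. Thus $\chi(G,F)<0$. Now \eqref{eq:RR} gives $\kappa(F)<\kappa(G)$, which is equivalent to the claim.
\end{proof}

Until the end of \S\ref{sc:wall}, we fix a nef class $H_0$ and an ample class $H_1$ such that
\begin{equation}\label{eq:segment}
K\cdot H_0=K\cdot H_1=-1,\qquad H_1=aH_0-bK\quad\text{with } a\ge0,\ b>0.
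\end{equation}
Put $H_t:=(1-t)H_0+tH_1$ and $\mu_t:=\mu_{H_t}$. For $0\le t<1$, eliminating $H_0$ gives
\begin{equation}\label{eq:direction}
\mu_1=a_t\mu_t+b_t\kappa,\qquad a_t:=\frac{a}{1-t+ta}\ge0,\quad b_t:=\frac{(1-t)b}{1-t+ta}>0.
\end{equation}

\begin{lemma}\label{lem:persist}
Let $0\le t<1$ and let $E$ be an $H_t$-semistable exceptional bundle. Then $E$ is $H_1$-stable. In particular, it is $H_u$-semistable for all $u\in[t,1]$.
\end{lemma}
\begin{proof}
Suppose that there are saturated subsheaves $0\ne F\subsetneq E$ with $\mu_1(F)\ge\mu_1(E)$. They define finitely many affine functions $u\mapsto\mu_u(F)-\mu_u(E)$, each nonpositive at $t$ and nonnegative at $1$. Let $u\in[t,1]$ be the smallest number at which one of them vanishes, and choose a corresponding $F$. For all other subsheaves the analogous function is nonpositive on $[t,u]$ as well, so $E$ is $H_u$-semistable.

Lemma~\ref{lem:Mukai} for $H_u$ gives $\kappa(F)<\kappa(E)$. We also have $\mu_t(F)\le\mu_t(E)$. By \eqref{eq:direction}, $\mu_1(F)<\mu_1(E)$, a contradiction. The last statement follows because $\mu_u$ is affine in $u$.
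\end{proof}

\subsection{Wall-crossing for helices}\label{sc:wall}

\begin{lemma}\label{lem:cross}
Let $0\le t<1$ and let $(E_j)$ be an $H_t$-ordered helix. Suppose that
\[\mu_t(E_i)=\mu_t(E_{i+1}),\qquad\mu_1(E_i)>\mu_1(E_{i+1}).\]
Then the right mutation $(E_{i+1},R)$ of $(E_i,E_{i+1})$, performed in every period, produces an $H_t$-ordered helix. Moreover
\[\mu_t(R)=\mu_t(E_i),\qquad\mu_1(E_i)>\mu_1(R)>\mu_1(E_{i+1}).\]
\end{lemma}
\begin{proof}
Both bundles are $H_1$-stable by Lemma~\ref{lem:persist}, so $\Hom(E_i,E_{i+1})=0$. By \eqref{eq:ext2}, $\Ext^2(E_i,E_{i+1})=0$. Equation \eqref{eq:direction} gives $\kappa(E_i)>\kappa(E_{i+1})$. Since $\chi(E_{i+1},E_i)=0$, equation \eqref{eq:RR} shows that $\Ext^1(E_i,E_{i+1})\ne0$. So $R$ is the extension \eqref{eq:mutation} of $E_i$ by a positive number of copies of $E_{i+1}$. All the assertions follow from this.
\end{proof}

Termination rests on an elementary fact.

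\begin{lemma}\label{lem:game}
Consider the move on finite sequences of real numbers which replaces two adjacent entries $(v,w)$ with $v>w$ by $(w,v')$, for some $v'>w$. There is no infinite succession of such moves.
\end{lemma}
\begin{proof}
We use induction on the length. Mark an entry of minimal value. No move creates a smaller value, so the marked entry never plays the role of $v$. When it plays the role of $w$, it moves one place to the left. Hence it takes part in only finitely many moves. All later moves occur within the part on its left or within the part on its right, and both parts are shorter than the sequence.
\end{proof}

\begin{proposition}\label{pr:flow}
Assume \eqref{eq:segment}. If $Y$ has an $H_0$-ordered helix, then it has an $H_1$-ordered helix of $H_1$-stable bundles.
\end{proposition}
\begin{proof}
Suppose that we have an $H_t$-ordered helix with $t<1$, starting from $t=0$. Call an index $i$ \emph{inverted} if $\mu_1(E_i)>\mu_1(E_{i+1})$. If no index is inverted, Lemma~\ref{lem:persist} finishes the proof. Otherwise, let $t'\in[t,1)$ be the first time at which $\mu_{t'}(E_i)=\mu_{t'}(E_{i+1})$ for some inverted $i$. The helix is $H_{t'}$-ordered by Lemma~\ref{lem:persist}. We apply Lemma~\ref{lem:cross} at time $t'$ and repeat.

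Suppose that this never stops, and let $t_1\le t_2\le\cdots<1$ be the times of the mutations. Put $v(E):=\mu_1(E)-\mu_0(E)$. By \eqref{eq:segment} we have $v(E\otimes\omega_Y)=v(E)$, so $v$ takes finitely many values on the initial helix. Since $\mu_1=\mu_t+(1-t)v$, Lemma~\ref{lem:cross} gives
\[v(E_i)>v(R)>v(E_{i+1})\]
at each mutation. Hence there is a constant $c$ with $|v|\le c$ for all the bundles that occur.

Let $x_{i,k}$ be the $H_{t_k}$-slope of the $i$-th member of the helix at the $k$-th mutation. It is the same just before and just after that mutation. Therefore
\[|x_{i,k+1}-x_{i,k}|\le c\,(t_{k+1}-t_k),\]
and $x_{i,k}$ converges to a limit $x_i$ as $k\to\infty$. Since $x_{i+n}=x_i+1$, we may shift the indices so that $x_0<x_1$. For large $k$, no mutation then occurs at the pair of positions $(0,1)$ or at its translates. From that point on, every mutation acts on $(v(E_1),\dots,v(E_n))$ by a move as in Lemma~\ref{lem:game}. This is a contradiction.
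\end{proof}

\subsection{Proof of Theorem \ref{mthm:B}}
Suppose that an $H$-ordered helix exists. Then $-K\cdot H=\mu_H(E_{n+1})-\mu_H(E_1)\ge0$. If equality held, all the $E_i$ would have the same slope. Their classes generate $K_0(Y)$, so all line bundles would have that slope, which is absurd.

Conversely, assume $K\cdot H<0$. We use induction on $\rho(Y)$, and by Lemma~\ref{lem:base} we may assume $\rho(Y)\ge3$. As $K$ is not nef, there is a largest $s>0$ such that $N:=H+sK$ is nef. The class $N$ is not ample, so it vanishes on a nonzero face of the closed cone of curves. This face is $K$-negative because $H$ is ample. By the cone theorem and $\rho(Y)\ge3$, it contains a $(-1)$-curve.

Contract this curve. The pushforward of $H$ is ample, and $N$ is the pullback of its own pushforward, which is nef. So we can repeat the argument, and we reach a composition of at least one blowdown
\[g:Y\to Y',\qquad N=g^*N',\]
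where $N'$ is nef, and either $N'$ is ample or $\rho(Y')\le2$.

Suppose first that $N\ne0$. We claim that $K\cdot N<0$. If $K^2\le0$, this follows from $K\cdot N=K\cdot H+sK^2$. If $K^2>0$, then $-K$ lies in the open positive cone, and the claim follows from the Hodge index theorem. Thus $K_{Y'}\cdot N'<0$. The surface $Y'$ has an $N'$-ordered helix, by induction or by Lemma~\ref{lem:base}. By Lemma~\ref{lem:blowup}, $Y$ has an $N$-ordered helix. Since $H=N-sK$, suitable positive multiples $H_0$ of $N$ and $H_1$ of $H$ satisfy \eqref{eq:segment}, and Proposition~\ref{pr:flow} applies.

Suppose now that $N=0$. Then $H=-sK$ and $\rho(Y')\le2$. Let $H_0$ be the pullback of an ample class on $Y'$, scaled so that $K\cdot H_0=-1$. Lemmas~\ref{lem:base} and~\ref{lem:blowup} give an $H_0$-ordered helix, and Proposition~\ref{pr:flow} applies with $a=0$. \qed

\section{Construction of tilting bundles}

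\subsection{The minimal resolution}

\begin{proposition}\label{pr:resolution}
Let $S$ be a projective rational surface with quotient singularities such that $K_S$ is not pseudo-effective. Let $\pi:Y\to S$ be the minimal resolution and $j:U\hookrightarrow S$ the smooth locus. Then $Y$ has a tilting bundle $T$ such that
\[R^1\pi_*\sEnd(T)=0,\qquad\pi_*\sEnd(T)=j_*\sEnd(T|_U).\]
\end{proposition}
\begin{proof}
Let $Z$ be the sum of the fundamental cycles of the singular points. Since the singularities are rational, $Z$ is the scheme-theoretic preimage of these points \cite{Artin}. By assumption there is an ample class $A$ on $S$ with $K_S\cdot A<0$. Then $(K_Y+nZ)\cdot\pi^*A<0$, so there is an ample class $H$ on $Y$ with
\[(K_Y+nZ)\cdot H<0.\]
In particular $K_Y\cdot H<0$, and we take the helix $(E_i)$ of Theorem~\ref{mthm:B}. The $n$ differences of consecutive slopes in a period add up to $-K_Y\cdot H>nZ\cdot H$. After shifting the indices, we have
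\begin{equation}\label{eq:gap}
\mu_H(E_1)-\mu_H(E_0)>Z\cdot H\ge0.
\end{equation}
For $1\le i,l\le n$ we have $\mu_H(E_i)\ge\mu_H(E_1)$ and $\mu_H(E_l\otimes\omega_Y)\le\mu_H(E_0)$. So \eqref{eq:gap} gives
\begin{equation}\label{eq:vanishing}
\Ext^2(E_l,E_i)=\Hom(E_i,E_l\otimes\omega_Y)^*=0,\qquad\Hom(E_i,E_l\otimes\omega_Y(Z))=0.
\end{equation}

Following \cite{HP}, put $T_1:=E_1$ and $T_{k+1}:=T_k'\oplus E_{k+1}$, where $T'_k$ is the universal extension
\[0\to E_{k+1}\otimes\Ext^1(T_k,E_{k+1})^*\to T'_k\to T_k\to0.\]
By construction $\Ext^1(T'_k,E_{k+1})=0$, and $\Ext^*(E_{k+1},T_k)=0$ by exceptionality. Induction gives $\Ext^1(T_{k+1},T_{k+1})=0$. The bundle $T:=T_n$ generates $D(Y)$ and is filtered by copies of $E_1,\dots,E_n$. By \eqref{eq:vanishing}, it is a tilting bundle with $\Hom(T,T\otimes\omega_Y(Z))=0$.

Put $\scE:=\sEnd(T)$. We have $H^1(\scE)=0$, and $H^2(\scE(-Z))=0$ by Serre duality. Hence $H^1(\scE|_Z)=0$. The fibers of $\pi$ have dimension at most one, so $R^1\pi_*$ is right exact and commutes with restriction to fibers. Thus $R^1\pi_*\scE=0$.

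The line bundle $\omega_Y$ is $\pi$-nef because $\pi$ is minimal. On a resolution of rational singularities, a relatively nef line bundle is relatively generated \cite[Theorem 12.1]{Lipman}. So for every effective exceptional divisor $D$, the sheaf $\scE\otimes\omega_Y|_D$ is a quotient of a sum of copies of $\scE$, locally over $S$. Duality on $D$ then gives
\[H^0(\scE(D)|_D)=H^1(\scE\otimes\omega_Y|_D)^*=0.\]
Hence $\pi_*\scE=\pi_*\scE(D)$ for all such $D$, which is the second assertion.
\end{proof}

\subsection{Completion at the stacky points}
Let $q:\scX\to S$ be the coarse moduli map of an orbifold surface. We call a partial tilting bundle $Q$ \emph{$S$-linear} if $Q(-m)\in\thick Q$ for all $m\gg0$.

In that case, an object $F$ lies in $Q^\perp$ if and only if $q_*\sHom(Q,F)=0$. Indeed, if $F\in Q^\perp$, then all sufficiently positive twists of this complex on $S$ are acyclic. Since $q_*\sHom(Q,-)$ is exact, we conclude:
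\begin{equation}\label{eq:truncation}
F\in Q^\perp\iff\scH^k(F)\in Q^\perp\text{ for all }k.
\end{equation}

\begin{proposition}\label{pr:points}
Let $Q$ be an $S$-linear partial tilting bundle such that every sheaf in $Q^\perp$ has finite length. Then $Q$ is a direct summand of a tilting bundle on $\scX$.
\end{proposition}
\begin{proof}
We first show that $\lambda$ preserves $D^{\le0}$. Let $F\in D^{\le0}$. The truncation $\tau_{>0}\lambda(F)$ lies in $Q^\perp$ by \eqref{eq:truncation}, so
\[\Hom(\lambda(F),\tau_{>0}\lambda(F))=\Hom(F,\tau_{>0}\lambda(F))=0.\]
This forces $\tau_{>0}\lambda(F)=0$.

Let $V$ be the bundle \eqref{eq:V} and put $G:=\lambda(V)\in D^{\le0}$. Every $B\in Q^\perp$ has cohomology sheaves of finite length, so
\begin{equation}\label{eq:corep}
\Hom(G,B[k])=\Hom(V,B[k])=\Hom(V,\scH^k(B)).
\end{equation}
This vanishes when $k>0$ and $B\in D^{\le0}$. Hence $G$ satisfies the hypotheses of Lemma~\ref{lem:completion}, and it remains to prove that $\thick G=Q^\perp$.

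Let $B\in Q^\perp\cap D^{\le m}$. By \eqref{eq:corep}, a surjection $V^{\oplus c}\to\scH^m(B)$ gives a map $G^{\oplus c}[-m]\to B$, whose cone lies in $Q^\perp\cap D^{\le m-1}$. Iterating, we obtain for every $l$ a triangle $P\to B\to B'$ with $P\in\thick G$ and $B'\in D^{\le-l}$. Since $B$ is perfect, the map $B\to B'$ is zero for large $l$. So $B$ is a summand of $P$.
\end{proof}

\begin{proposition}\label{pr:canonical}
Let $S$ be as in Proposition~\ref{pr:resolution}. Then the canonical stack $\scS$ has a tilting bundle.
\end{proposition}
\begin{proof}
Here $q$ denotes the map $\scS\to S$. The complement of $U$ in the smooth two-dimensional stack $\scS$ has codimension two. So vector bundles on $U$, and the maps between them, extend uniquely to $\scS$. Let $Q$ be the extension of $T|_U$, where $T$ is given by Proposition~\ref{pr:resolution}. Then
\[q_*\sEnd(Q)=j_*\sEnd(T|_U)=R\pi_*\sEnd(T).\]
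Hence $Q$ has no higher self-extensions and $\End(Q)=\End(T)$. This algebra has finite global dimension because $Y$ is smooth, so $Q$ is partial tilting.

We show that $Q$ is $S$-linear. The bundle $T(-m)$ is isomorphic in $D(Y)$ to a bounded complex $P$ in $\add T$. For $m\gg0$ and $k>0$, we have
\[\Ext^k(T(-m),T)=H^k(S,\pi_*\sEnd(T)(m))=0.\]
So the isomorphism is represented by a chain map $T(-m)\to P$. Its cone is a bounded exact complex of vector bundles.

Over a small affine open subset of $S$, the terms of this cone lie in $\add T$, and $T$ has no higher self-extensions. The cone is therefore contractible there. Restrict the cone and these local contracting homotopies to $U$, and extend them to $\scS$. We obtain an exact complex on $\scS$, which shows that $Q(-m)\in\thick Q$.

Finally, a sheaf $F$ with $q_*\sHom(Q,F)=0$ vanishes on $U$, so it has finite length. Proposition~\ref{pr:points} applies.
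\end{proof}

\subsection{Sheaves on the branch curves}\label{sc:curves}
Let $\scX$ be any orbifold surface, with $q:\scX\to S$ and $p:\scX\to\scS$ as in \S\ref{sc:orbifold}. Let $\scB$ be the category of sheaves $F$ on $\scX$ with $p_*F=0$. It is closed under subsheaves and quotients. We call $L\in\scB$ \emph{locally projective} if
\[q_*\sExt^k(L,F)=0\qquad\text{for all $k>0$ and $F\in\scB$.}\]
For such $L$ and any $F\in\scB$, we have
\begin{equation}\label{eq:localglobal}
\Ext^k(L,F)=H^k(S,q_*\sHom(L,F)).
\end{equation}
Local projectivity is preserved by tensoring with the pullback of a vector bundle on $S$.

\begin{lemma}\label{lem:kernel}
The kernel of a map between locally projective sheaves is locally projective.
\end{lemma}
\begin{proof}
Let $L$ be the kernel and $L'$ the cokernel. For $F\in\scB$ and $k>0$, dimension shifting embeds $q_*\sExt^k(L,F)$ in $q_*\sExt^{k+2}(L',F)$. The latter vanishes because $\scX$ is smooth of dimension two.
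\end{proof}

Let $C$ be a branch curve and $r$ the order of its generic stabilizer. Let $\scC\subset\scX$ be the reduced preimage of $C$, and let $\nu:\widetilde C\to S$ be the map from its normalization. Near a general point of $C$, the stack $\scX$ is the $r$-th root stack along $C$. There we write $u$ and $u^r$ for local equations of $\scC$ and $C$.

For $1\le i\le r-1$, put $M_i:=\scO_\scX(i\scC)/\scO_\scX$. This sheaf is pure of dimension one. It lies in $\scB$, because $p_*\scO_\scX(i\scC)=\scO_\scS$ for $0\le i<r$. Every $F\in\scB$ satisfies $q_*F=0$. So the defining resolution of $M_i$ shows that $M_i$ is locally projective and that
\begin{equation}\label{eq:eigen}
q_*\sHom(M_i,F)=q_*(F\otimes\scO_\scX(-i\scC))\qquad(F\in\scB).
\end{equation}

The sheaves $M_i$ detect the arithmetic genus of $C$. To retain only the geometric genus, we define, for a line bundle $N$ on $\widetilde C$,
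\[L_i(N):=\sHom(q^*\nu_*N^{-1},M_i),\]
where $q^*$ is not derived. The algebra $\nu_*\scO_{\widetilde C}$ acts on this sheaf.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item $L_i(N)$ is locally projective and pure of dimension one. Near a general point of $C$ it is isomorphic to $M_i$.
\item There are line bundles $N_{il}$ on $\widetilde C$ for $i\le l$, with $N_{ii}=\scO_{\widetilde C}$, such that
\[q_*\sHom(L_i(N),L_l(N'))=\begin{cases}\nu_*(N_{il}\otimes N^{-1}\otimes N')&\text{if }i\le l,\\0&\text{if }i>l.\end{cases}\]
\item If $L$ and $L'$ are sheaves of this form for two different branch curves, then $\Ext^*(L,L')=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a presentation $F_1\to F_0\to\nu_*N^{-1}\to0$ by vector bundles on $S$. Then $L_i(N)$ is the kernel of $M_i\otimes q^*F_0^\vee\to M_i\otimes q^*F_1^\vee$. So it is pure, and it is locally projective by Lemma~\ref{lem:kernel}. Near a general point of $C$ we have $\nu_*N^{-1}\cong\scO_S/(u^r)$, and $u^r$ annihilates $M_i$. This gives the last assertion.

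(2) The sheaf on the left has no subsheaf of finite length, because $L_l(N')$ is pure. It carries two actions of $\nu_*\scO_{\widetilde C}$, one from each argument. They agree over the smooth locus of $C$, hence everywhere. So the sheaf is the pushforward of a vector bundle on $\widetilde C$.

By (1) and \eqref{eq:eigen}, its generic fiber is the invariant part of $u^{i-l}\scO_\scX/u^i\scO_\scX$. This has rank one if $i\le l$ and is zero if $i>l$. For $i\le l$, let $N_{il}$ be the line bundle obtained from $N=N'=\scO_{\widetilde C}$. The formula for general $N,N'$ follows because $\nu_*N$ and $\nu_*N'$ are free over $\nu_*\scO_{\widetilde C}$, locally on $S$. Finally, $N_{ii}$ is a coherent $\scO_{\widetilde C}$-subalgebra of the function field, so it equals $\scO_{\widetilde C}$ by normality.

(3) Purity gives $\sHom(L,L')=0$. Now use \eqref{eq:localglobal}.
\end{proof}

\subsection{Proof of Theorem \ref{mthm:A}}
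(1)$\Rightarrow$(2). If $T$ is a tilting bundle, then $D(\scX)\cong K^b(\add T)$. So the indecomposable summands of $T$ generate $K_0(\scX)$.

\smallskip
(2)$\Rightarrow$(3). The determinant maps $K_0(\scX)$ onto $\Pic(\scX)$, so the latter is finitely generated. The minimal resolution $Y$ of $S$ shares a dense open subset with $\scX$. Hence $\Pic(Y)$ is finitely generated, and $H^1(\scO_Y)=0$. The class $K_Y$ is not pseudo-effective, since its pushforward $K_S$ is not. By Castelnuovo's criterion, $Y$ is rational.

Let $C$ be a branch curve. The sheaves $q_*\sExt^k(L_1(\scO_{\widetilde C}),F)$ are modules over $\nu_*\scO_{\widetilde C}$. Their alternating sum defines a homomorphism $K_0(\scX)\to K_0(\widetilde C)$. By Lemma~\ref{lem:L} it sends $[L_1(N)]$ to $[N]$, so it is surjective. Thus $\Pic(\widetilde C)$ is finitely generated, and $\widetilde C\cong\bP^1$.

\smallskip
(3)$\Rightarrow$(1). By Proposition~\ref{pr:canonical}, $\scS$ has a tilting bundle. Let $Q$ be its pullback under $p$. The functor $p^*$ is fully faithful, with right adjoint $p_*$ and left adjoint $F\mapsto(p_*F^\vee)^\vee$. So $Q$ is partial tilting and $\thick Q=p^*D(\scS)$. The category $Q^\perp$ consists of the complexes with cohomology sheaves in $\scB$, and $\lambda(F)$ is the cone of $p^*p_*F\to F$.

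For a branch curve $C$ with generic stabilizer of order $r_C$, write $L_{C,i,d}:=L_i(\scO_{\bP^1}(d))$. For a large integer $c$, set
\[G:=\bigoplus_C\ \bigoplus_{i=1}^{r_C-1}\bigl(L_{C,i,ci}\oplus L_{C,i,ci+1}\bigr).\]
By Lemma~\ref{lem:L} and \eqref{eq:localglobal}, these summands form a strong exceptional collection in $Q^\perp$.

Let $F$ be a simple sheaf. The cohomology sheaves of $\lambda(F)$ have finite length, lie in $\scB$, and are concentrated in degrees $-1$ and $0$. By \eqref{eq:localglobal}, $\Hom(G,\lambda(F)[k])=0$ for $k>0$. Lemma~\ref{lem:completion} now gives a bundle $Q':=Q\oplus W$ with no higher self-extensions such that
\[\thick Q'=\langle\thick G,\ p^*D(\scS)\rangle.\]
Both components are admissible, so $Q'$ is partial tilting.

We check that $Q'$ is $S$-linear. The sequences
\[0\to\scO_{\bP^1}(d-1)\to\scO_{\bP^1}(d)^{\oplus2}\to\scO_{\bP^1}(d+1)\to0\]
split locally over $S$, so they induce exact sequences among the sheaves $L_{C,i,d}$. Hence $\thick G$ contains $L_{C,i,d}$ for every $d\in\bZ$. Twisting by $\scO_S(-m)$ only changes $d$, and it preserves $p^*D(\scS)$. So it preserves $\thick Q'$.

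Finally, let $F$ be a sheaf in $(Q')^\perp$. Then $F\in\scB$, so $F$ is supported over the branch curves. For each branch curve $C$ we have $\Hom(L_{C,i,d},F)=0$ for all $d$, which gives $q_*\sHom(L_{C,i,0},F)=0$. By \eqref{eq:eigen}, the sheaves $q_*(F\otimes\scO_\scX(-i\scC))$ vanish at the generic point of $C$ for $1\le i\le r_C-1$. The same holds for $i=0$, since $F\in\scB$. These are all the eigenspaces of the generic stabilizer, so $F$ vanishes at the generic point of $\scC$.

Thus $F$ has finite length. By Proposition~\ref{pr:points}, $Q'$ is a direct summand of a tilting bundle on $\scX$. \qed

\begin{thebibliography}{99}
\bibitem{Artin} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966).
\bibitem{Bak} P. Bakhtary, \emph{Tilting bundles on blowups along smooth centers}, arXiv:2612.43269.
\bibitem{Bondal} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).
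\bibitem{BH} L. Borisov and Z. Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. 221 (2009).
\bibitem{BS} T. Bridgeland and D. Stern, \emph{Helices on del Pezzo surfaces and tilting Calabi--Yau algebras}, Adv. Math. 224 (2010).
\bibitem{BFI} R.-O. Buchweitz, E. Faber and C. Ingalls, \emph{A McKay correspondence for reflection groups}, Duke Math. J. 169 (2020).
\bibitem{BD} I. Burban and Y. Drozd, \emph{Tilting on non-commutative rational projective curves}, Math. Ann. 351 (2011).
\bibitem{Chan} D. Chan, \emph{2-hereditary algebras and almost Fano weighted surfaces}, arXiv:1604.06141.
\bibitem{CH} I. Coskun and J. Huizenga, \emph{Existence of semistable sheaves on Hirzebruch surfaces}, arXiv:1907.06739.
\bibitem{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite-dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.
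\bibitem{GS} A. Geraschenko and M. Satriano, \emph{A ``bottom up'' characterization of smooth Deligne--Mumford stacks}, Int. Math. Res. Not. (2017).
\bibitem{GR} G. Gugiatti and F. Rota, \emph{Full exceptional collections for anticanonical log del Pezzo surfaces}, Int. Math. Res. Not. (2023).
\bibitem{HIMO} M. Herschend, O. Iyama, H. Minamoto and S. Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. 285 (2023).
\bibitem{HP} L. Hille and M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).
\bibitem{IU} A. Ishii and K. Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. 67 (2015).
\bibitem{IL} O. Iyama and B. Lerner, \emph{Tilting bundles on orders on $\bP^d$}, Israel J. Math. 211 (2016).
\bibitem{KO} S. Kuleshov and D. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Izv. Ross. Akad. Nauk Ser. Mat. 58 (1994).
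\bibitem{LO} B. Lerner and S. Oppermann, \emph{A recollement approach to Geigle--Lenzing weighted projective varieties}, Nagoya Math. J. 226 (2017).
\bibitem{Lipman} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem{LVY} Q. Liu, J. Vit\'oria and D. Yang, \emph{Gluing silting objects}, Nagoya Math. J. 216 (2014).
\bibitem{Nov} S. Novakovi\'c, \emph{Tilting objects on some global quotient stacks}, arXiv:1503.00522.
\bibitem{Orlov} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).
\bibitem{Sym} M. Symington, \emph{Four dimensions from two in symplectic topology}, Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003.
\bibitem{Tom} R. Tomonaga, \emph{Weak del Pezzo surfaces are characterized by the existence of $2$-tilting bundles}, arXiv:2510.26199.
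\bibitem{VdB} M. Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.
\bibitem{Zhao} J. Zhao, \emph{Moduli spaces of sheaves on general blow-ups of $\bP^2$}, arXiv:2208.03619.
\end{thebibliography}

\end{document}
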